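\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\mb}{\mathbf}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Nc}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\title[Stability of global self-similar solutions]{A short proof of the stability of global self-similar solutions to the cubic wave and wave maps equations}
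\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanwal, Sch\"orkhuber and Wallauch proved stability theorems at critical regularity for global self-similar solutions of the radial cubic wave equation in six dimensions and of the co-rotational wave maps equation in four dimensions. We give a short proof of all of these theorems. The Strichartz estimates for the linearised flow are deduced from the free ones and from an exponential dichotomy half a derivative below the critical space. No resolvent is constructed and no oscillatory integral is estimated.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The focusing nonlinear wave equation}
Let $\Box=\partial_t^2-\Delta_x$. The equation
\begin{equation}\label{eq:NLW}
\Box u=u^3,\qquad x\in\R^6,
\end{equation}
is preserved by the scaling $u\mapsto a^{-1}u(t/a,x/a)$, $a>0$. So is the norm of
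\[
\Hc^2=\dot H^2_{\mathrm{rad}}(\R^6)\times\dot H^1_{\mathrm{rad}}(\R^6),
\]
which lies one derivative above the energy. We are concerned with perturbations, small in $\Hc^2$, of scale-invariant solutions as $t\to\infty$.

\begin{definition}\label{def:adm}
An \emph{admissible self-similar solution} of Eq.~\eqref{eq:NLW} is a solution for $t>0$ of the form $u^*(t,x)=t^{-1}U(|x|/t)$, where $0\neq U\in C^\infty([0,\infty))$ and $U(\rho)\to0$ as $\rho\to\infty$.
\end{definition}

An example is $U(\rho)=4\sqrt5/(2+3\rho^2)$, due to Glogi\'c and Sch\"orkhuber \cite{GS}.

\subsubsection{Main results}
The results in this introduction are due to Sanwal, Sch\"orkhuber and Wallauch \cite[Theorems 1.3, 1.5, 1.8, 1.9 and Corollary 1.10]{SSW}. Our contribution is the proof. We write $u[t]=(u(t,\cdot),\partial_tu(t,\cdot))$, denote the open unit ball of $\R^6$ by $\B$, and set
\[
\Omega=\{(t,x)\in[1,\infty)\times\R^6:|x|>t\}.
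\]

\begin{theorem}\label{thm:ext}
Let $u^*$ be an admissible self-similar solution of Eq.~\eqref{eq:NLW}. There are $\delta,C>0$ such that, for every pair $\mb f$ of radial Schwartz functions with $\|\mb f\|_{\Hc^2}\le\delta$, Eq.~\eqref{eq:NLW} has exactly one smooth solution $u:\Omega\to\R$ with $u[1]=u^*[1]+\mb f$ on $\{|x|>1\}$. It obeys
\[
\sup_{t\ge1}\|u[t]-u^*[t]\|_{\dot H^2(|x|>t)\times\dot H^1(|x|>t)}\le C\|\mb f\|_{\Hc^2}.
\]
\end{theorem}

The result in the whole space has a spectral hypothesis.

\begin{definition}\label{def:res}
A number $\lambda\in\C$ is a \emph{resonance} of a smooth radial potential $V$ if some radial $f\in C^1(\R^6)\cap C^\infty(\B)$, $f\not\equiv0$, is supported in $\overline\B$ and solves
\begin{equation}\label{eq:ODE}
(1-\rho^2)f''+\Big(\frac5\rho+2(\lambda-2)\rho\Big)f'-\big((\lambda-1)(\lambda-2)-V\big)f=0,\qquad 0<\rho<1.
\end{equation}
\end{definition}

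\begin{theorem}\label{thm:full}
Let $u^*$ be an admissible self-similar solution of Eq.~\eqref{eq:NLW}, and suppose that $0$ is not a resonance of $V=3U^2$. There are $\delta,C>0$, an integer $m\ge0$ and radial pairs $\mb h_1,\dots,\mb h_m\in C^1_c(\R^6)\times C_c(\R^6)$ with the following property. For every $\mb f\in\Hc^2$ with $\|\mb f\|_{\Hc^2}\le\delta$ there are $\mu_1,\dots,\mu_m\in\R$ and a global strong solution $u=u^*+\varphi$ relative to $u^*$ such that
\[
u[1]=u^*[1]+\mb f-\sum_{j=1}^m\mu_j\mb h_j
\]
and
\begin{equation}\label{eq:main}
\sup_{t\ge1}\|\varphi[t]\|_{\Hc^2}+\|\nabla\varphi\|_{L^2((1,\infty);L^4(\R^6))}\le C\|\mb f\|_{\Hc^2}.
\end{equation}
\end{theorem}

\begin{remark}
As in \cite[Remark 1.6]{SSW}, a global strong solution relative to $u^*$ is one for which $\varphi[\cdot]\in C([1,\infty);\Hc^2)$ solves $\Box\varphi=(u^*+\varphi)^3-(u^*)^3$, here in the sense of Duhamel's formula. The constant called $\delta'$ in \cite{SSW} can be taken to be $C\delta$.
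\end{remark}

\subsubsection{Related results}
The closest work is \cite{SSW}. Its method goes back to Donninger \cite{Don} and was developed in \cite{DW}. One constructs the resolvent of the linearised operator by ODE asymptotics that are uniform in the spectral parameter, and then estimates the inverse Laplace transform term by term. This takes up Sections 4--6 of \cite{SSW}.

We replace that analysis by a variant of Kato's smoothing method \cite{Kato}. The passage from smoothing estimates to Strichartz estimates with a potential is due to Rodnianski and Schlag \cite{RS}, and was applied to wave equations in \cite{BPST}. For the Schr\"odinger equation, Li \cite{Li} used the free self-similar propagator to prove Strichartz estimates around a self-similar profile slightly above critical regularity.

From \cite{SSW} we take the formulation in similarity variables, the observation that unstable modes are supported in $\overline\B$, and the change of variables in Lemma \ref{lem:ODE} (compare \cite{Biz}). A subcritical realisation of the linearised flow also appears in \cite[Section 5]{SSW}, where it serves to shift a contour. No result of \cite{SSW} is assumed below.

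\subsection{Co-rotational wave maps}
With $r=|x|$, the map $(\sin(ru)\,x/r,\cos(ru))$ from $\R^{1+4}$ to $\mathbb S^4$ is a wave map when $u=u(t,r)$ solves
\begin{equation}\label{eq:WM}
\Big(\partial_t^2-\partial_r^2-\frac5r\partial_r\Big)u=\frac{6ru-3\sin(2ru)}{2r^3}.
\end{equation}
We read this as a radial equation on $\R^6$. Admissible self-similar solutions are defined as in Definition \ref{def:adm}, except that no condition at infinity is imposed on $U$.

\begin{theorem}\label{thm:WM}
Theorems \ref{thm:ext} and \ref{thm:full} hold for Eq.~\eqref{eq:WM} and its admissible self-similar solutions, with the potential $V=3\rho^{-2}(1-\cos(2\rho U))$.
\end{theorem}

\begin{corollary}\label{cor:ground}
For the ground state $U(\rho)=\frac2\rho\arctan\frac{\rho}{\sqrt2}$, the number $0$ is not a resonance and $m=0$. If moreover $\mb f$ is a Schwartz pair, then $u$ is smooth on $[1,\infty)\times\R^6$ and is the only smooth solution with its data.
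\end{corollary}

\subsubsection{Related results for the wave maps equation}
Self-similar wave maps were found by Shatah \cite{Sha}, and the closed form of the ground state comes from \cite{TS,BB}. In odd dimensions, Bonk and Donninger \cite{BD} proved asymptotic stability of the ground state inside a forward light cone, for hyperboloidal data of high regularity. Kadar and Kehrberger \cite{KK} treat the exterior of a self-similar singularity, also at high regularity.

\subsection{Notation and function spaces}
Function spaces are taken over $\R^6$, $\rho$ is the radial variable, and $\langle\rho\rangle=(1+\rho^2)^{1/2}$. Data and solutions are real, and we complexify only for spectral theory. For $1\le s\le\frac52$ we give $\Hc^s=\dot H^s_{\mathrm{rad}}\times\dot H^{s-1}_{\mathrm{rad}}$ the norm
\[
\|\mb f\|_{\Hc^s}^2=\int_{\R^6}|k|^{2s-4}e_{\mb f}(k)\,dk,\qquad e_{\mb f}(k)=|k|^4|\hat f_1(k)|^2+|k|^2|\hat f_2(k)|^2,
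\]
and we set $\Yc=\Hc^{3/2}\cap\Hc^{5/2}\subset\Hc^2$. We abbreviate $L^p((0,\infty);Z)$ to $L^pZ$. The space $\Xc$ consists of all continuous $\Phi=(\phi_1,\phi_2):[0,\infty)\to\Hc^2$ with
\[
\|\Phi\|_\Xc=\|\Phi\|_{L^\infty\Hc^2}+\|\nabla\phi_1\|_{L^2L^4}<\infty .
\]

We use the following standard inequalities, see e.g.\ \cite{BCD}. For $0\le s<3$ and $f$ vanishing at infinity, Hardy's inequality and its dual read
\begin{equation}\label{eq:Hardy}
\|\rho^{-s}f\|_{L^2}\lesssim\|f\|_{\dot H^s},\qquad \|f\|_{\dot H^{-s}}\lesssim\|\rho^sf\|_{L^2},\qquad \|\rho^{-1}f\|_{L^4}\lesssim\|\nabla f\|_{L^4}.
\end{equation}
For radial $f$, integrating $f''$ from infinity and using Cauchy--Schwarz gives the Strauss-type bound
\begin{equation}\label{eq:Strauss}
\rho|f(\rho)|+\rho^2|f'(\rho)|\lesssim\|f\|_{\dot H^2}.
\end{equation}
Fix $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\chi(2^{-j}\cdot)=1$ on $(0,\infty)$. The Littlewood--Paley inequality gives, uniformly in $a>0$ by scaling,
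\begin{equation}\label{eq:LP}
\|f\|_{L^p}^2\lesssim\sum_{j\in\mathbb Z}\|\chi(2^{-j}a|\nabla|)f\|_{L^p}^2,\qquad p=2,4.
\end{equation}
Finally, the energy estimate and the Strichartz estimate \cite[Corollary 1.3]{KT} on $[1,\infty)\times\R^6$ state that
\begin{equation}\label{eq:Str}
\|\nabla_{t,x}\psi\|_{L^\infty_tL^2_x}+\|\psi\|_{L^2_tL^4_x}\lesssim\|\psi[1]\|_{\dot H^1\times L^2}+\|\Box\psi\|_{L^1_tL^2_x}.
\end{equation}

\subsection{Plan of the paper}
In similarity variables the free flow is an isometry of $\Hc^2$ that carries the frequency $k$ to $e^\tau k$. The potential acts mainly at frequencies of size one, and each dyadic piece of a free wave crosses that range only once. This leads to two estimates. A source in $L^2\Yc$ produces a free wave in $\Xc$ (Section \ref{sec:coord}), and the potential maps a free wave into $L^2\Yc$ (Section \ref{sec:pert}).

It then suffices to bound the difference between the linearised and the free evolution in $L^2\Hc^{3/2}$. On $\Hc^{3/2}$ the free flow decays exponentially and the potential is compact, so only finitely many modes can obstruct such a bound. We describe them in Section \ref{sec:spec}. Section \ref{sec:Str} combines these facts, and Section \ref{sec:nonlin} contains the fixed point argument. The exterior theorem needs no estimates of its own, because all unstable modes can be removed by changing the potential inside the light cone.

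\subsection{Declaration of AI use}
The argument and the text were produced by the AI system Claude.

\section{Reformulation in forward self-similar coordinates}\label{sec:coord}

\subsection{The two equations}
Both equations have the form
\[
\Box u=\Nc(x,u):=|x|^{-3}g(|x|u),\qquad g(y)=y^3\quad\text{or}\quad g(y)=3y-\tfrac32\sin 2y .
\]
The function $\Nc$ is smooth, since $g(y)/y^3$ is smooth and even. Put $\tau=\log t$, $\xi=x/t$ and $\rho=|\xi|$. To a function $\varphi(t,x)$ we associate
\begin{equation}\label{eq:coord}
\Phi(\tau)(\xi)=(\phi_1,\phi_2)(\tau,\xi)=\big(t\varphi(t,t\xi),\,t^2(\partial_t\varphi)(t,t\xi)\big).
\end{equation}
Then $\Phi(0)=\varphi[1]$, and $\|\Phi\|_\Xc$ equals the left side of \eqref{eq:main}. With $\Lambda=\xi\cdot\nabla$, the equation $\Box\varphi=t^{-3}F(\tau,\xi)$ becomes
\[
\partial_\tau\Phi=\mb L_0\Phi+(0,F),\qquad \mb L_0=\begin{pmatrix}\Lambda+1&1\\ \Delta&\Lambda+2\end{pmatrix}.
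\]
Hence $u=u^*+\varphi$ solves $\Box u=\Nc(x,u)$ exactly when
\[
\partial_\tau\Phi=\mb L_0\Phi+\mb L'\Phi+\mb N(\Phi),\qquad \mb L'\Phi=(0,V\phi_1),\quad \mb N(\Phi)=(0,N(\phi_1)),
\]
where, with $w=\rho U$,
\[
V=\rho^{-2}g'(w),\qquad N(\phi)=\rho^{-3}\big[g(w+\rho\phi)-g(w)-g'(w)\rho\phi\big].
\]
This $V$ is the potential of Theorems \ref{thm:full} and \ref{thm:WM}. By Lemma \ref{lem:profile}, $U$ and $V$ are smooth on $\R^6$ and, for $j=0,1,2$,
\begin{align}
|\nabla^jU|&\lesssim\langle\rho\rangle^{-1-j},\label{eq:U}\\
|\nabla^jV|&\lesssim\langle\rho\rangle^{-2-j}.\label{eq:V}
\end{align}

\subsection{Strichartz estimates for the free semigroup}
Let $\mb S_0(\tau)\mb f$ be the pair \eqref{eq:coord} associated to the free wave with $\varphi[1]=\mb f$. This is a strongly continuous semigroup on each $\Hc^s$. Energy conservation and scaling give
\begin{equation}\label{eq:S0}
\|\mb S_0(\tau)\mb f\|_{\Hc^s}=e^{(s-2)\tau}\|\mb f\|_{\Hc^s},\qquad b(e^{-\tau}|\nabla|)\,\mb S_0(\tau)=\mb S_0(\tau)\,b(|\nabla|)
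\end{equation}
for every bounded function $b$. We write $\mb S_0\mb f$ for $\tau\mapsto\mb S_0(\tau)\mb f$, and
\[
(\mb D\mb F)(\tau)=\int_0^\tau\mb S_0(\tau-\sigma)\mb F(\sigma)\,d\sigma .
\]
Applying \eqref{eq:Str} to the gradient of a free wave, and then Minkowski's inequality, we get
\begin{equation}\label{eq:free}
\|\mb S_0\mb f+\mb D\mb F\|_\Xc\lesssim\|\mb f\|_{\Hc^2}+\|\mb F\|_{L^1\Hc^2}.
\end{equation}
For sources with values in $\Yc$, square integrability in time is enough.

\begin{lemma}\label{lem:L2}
We have $\|\mb D\mb G\|_\Xc\lesssim\|\mb G\|_{L^2\Yc}$.
\end{lemma}

\begin{proof}
Since $\mb G$ is locally integrable in $\Hc^2$, the function $\mb D\mb G$ is continuous in $\Hc^2$. Set
\[
\mb G_j(\sigma)=\chi(2^{-j}e^{-\sigma}|\nabla|)\mb G(\sigma),\qquad \omega_j(\sigma)=2^je^\sigma+2^{-j}e^{-\sigma}.
\]
By \eqref{eq:S0}, $\chi(2^{-j}e^{-\tau}|\nabla|)(\mb D\mb G)(\tau)=(\mb D\mb G_j)(\tau)$. We use \eqref{eq:LP} at each time, then \eqref{eq:free}, and then Cauchy--Schwarz with $\int_\R\omega_j^{-1}d\sigma=\pi/2$:
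\[
\|\mb D\mb G\|_\Xc^2\lesssim\sum_j\|\mb D\mb G_j\|_\Xc^2\lesssim\sum_j\|\mb G_j\|_{L^1\Hc^2}^2\lesssim\int_0^\infty\sum_j\omega_j(\sigma)\|\mb G_j(\sigma)\|_{\Hc^2}^2\,d\sigma .
\]
On the Fourier support of $\mb G_j(\sigma)$ we have $\omega_j(\sigma)\simeq|k|+|k|^{-1}$. The last integrand is therefore $\lesssim\|\mb G(\sigma)\|_{\Hc^{5/2}}^2+\|\mb G(\sigma)\|_{\Hc^{3/2}}^2$.
\end{proof}

\section{The linearised evolution}

In this section and the next, $V$ is any real smooth radial function that satisfies \eqref{eq:V}.

\subsection{The perturbed problem}\label{sec:pert}

\begin{lemma}\label{lem:mult}
The operator $\mb L'$ is bounded from $\Hc^{3/2}$ to $\Hc^1\cap\Hc^{5/2}\subset\Yc$ and from $\Hc^{5/2}$ to $\Yc$. It is compact on $\Hc^{3/2}$.
\end{lemma}

\begin{proof}
The product rule, \eqref{eq:V} and \eqref{eq:Hardy} give
\begin{equation}\label{eq:mult}
\|Vf\|_{H^s}\lesssim\|f\|_{\dot H^s}
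\end{equation}
for $s=1$ and $s=2$, with the inhomogeneous norm on the left. By interpolation \eqref{eq:mult} holds for $s=\frac32$, which is the first claim. The second follows from
\[
\|Vf\|_{\dot H^{1/2}}+\|Vf\|_{\dot H^2}\lesssim\|\rho^{1/2}\nabla(Vf)\|_{L^2}+\|\nabla^2(Vf)\|_{L^2}\lesssim\sum_{j=0}^2\|\rho^{j-5/2}\nabla^jf\|_{L^2}\lesssim\|f\|_{\dot H^{5/2}}.
\]
Finally, let $f$ range over the unit ball of $\dot H^{3/2}$. Then $Vf$ is bounded in $H^{3/2}$, and $\|Vf\|_{L^2(\rho>R)}\lesssim R^{-1/2}$ by \eqref{eq:Hardy}. By Rellich's theorem these functions form a precompact subset of $L^2$, and hence of $H^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:smooth}
We have $\|\mb L'(\mb S_0\mb f+\mb D\mb F)\|_{L^2\Yc}\lesssim\|\mb f\|_{\Hc^2}+\|\mb F\|_{L^1\Hc^2}$.
\end{lemma}

\begin{proof}
Fix $\tau$ and split $\mb f$ at the frequency $|k|=e^{-\tau}$. Measure the low frequencies in $\Hc^{5/2}$ and the high ones in $\Hc^{3/2}$. Lemma \ref{lem:mult} and \eqref{eq:S0} give
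\[
\|\mb L'\mb S_0(\tau)\mb f\|_\Yc^2\lesssim\int_{\R^6}\min\Big\{e^\tau|k|,\frac1{e^\tau|k|}\Big\}\,e_{\mb f}(k)\,dk .
\]
The integral of the minimum over $\tau\in\R$ equals $2$. This proves the bound for $\mb S_0\mb f$, and Minkowski's inequality gives the one for $\mb D\mb F$.
\end{proof}

We use the following textbook fact about quasi-compact semigroups.

\begin{theorem}[{\cite[Theorem V.3.7 and Proposition V.3.9]{EN}}]\label{thm:EN}
Let $A$ generate a strongly continuous semigroup with exponentially decaying norm on a complex Banach space. Let $B$ be compact, and let $T$ be the semigroup generated by $A+B$. Then the spectrum of $A+B$ in $\{\Re\lambda\ge0\}$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity. If $P$ is the sum of their Riesz projections, then $\|T(\tau)(I-P)\|$ decays exponentially.
\end{theorem}

By \eqref{eq:S0} and Lemma \ref{lem:mult}, this applies to $\mb L=\mb L_0+\mb L'$ on $\Hc^{3/2}$. We denote the semigroup by $\mb S$, the projection by $\mb P$, and its finite-dimensional range by $\Uc$. Since $V$ is real, $\mb P$ commutes with complex conjugation and $\Uc$ has a real basis. The variation of constants formula reads
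\begin{equation}\label{eq:voc}
\mb S\mb f=\mb S_0\mb f+\mb D\mb L'\mb S\mb f,\qquad \mb f\in\Hc^{3/2}.
\end{equation}

\subsection{Spectral analysis}\label{sec:spec}

\begin{lemma}\label{lem:modes}
Every $\mb h\in\Uc$ lies in $C^1(\R^6)\times C(\R^6)$, is smooth in $\B$ and vanishes outside $\B$. Every eigenvalue of $\mb L|_\Uc$ is a resonance of $V$. If all these eigenvalues have positive real part, then $\Uc\subset\Hc^2$.
\end{lemma}

\begin{proof}
\emph{Regularity.} On $\Uc$ the semigroup extends to a group, and $\|\mb S(-\sigma)\mb h\|$ grows at most polynomially as $\sigma\to\infty$. Apply \eqref{eq:voc} to $\mb S(-T)\mb h$, evaluate at time $T$, and let $T\to\infty$. Since $\mb S_0$ decays exponentially on $\Hc^{3/2}$,
\[
\mb h=\int_0^\infty\mb S_0(\sigma)\mb L'\mb S(-\sigma)\mb h\,d\sigma .
\]
For $1\le s\le2$ the $\Hc^s$ norm of the integrand is $\lesssim e^{(s-2)\sigma}\|\mb S(-\sigma)\mb h\|_{\Hc^{3/2}}$, by Lemma \ref{lem:mult}. Thus $\Uc\subset\Hc^s$ for $1\le s<2$. If the eigenvalues have positive real part, then $\mb S(-\sigma)\mb h$ decays exponentially and $s=2$ is allowed too. Taking $s=\frac74$ and using the one-dimensional Sobolev embedding in $\rho$, we find that $\mb h$ is of class $C^1\times C$ away from the origin.

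\emph{Support.} Through \eqref{eq:coord}, the orbit $\mb S(\tau)\mb h$, $\tau\in\R$, defines a finite energy solution of $\Box\varphi=t^{-2}V(x/t)\varphi$ for all $t>0$. As all norms on $\Uc$ are equivalent,
\[
\|\varphi[t]\|_{\Hc^1}=t\,\|\mb S(\log t)\mb h\|_{\Hc^1}\to0\qquad\text{as }t\to0 .
\]
Fix $a>0$ and let $E(t)=\|\nabla_{t,x}\varphi(t)\|_{L^2(|x|>t+a)}$. In this region $|t^{-2}V(x/t)|\lesssim a^{-1}|x|^{-1}$. The local energy inequality and Hardy's inequality outside a ball give
\[
E(t)\le E(t_0)+Ca^{-1}\int_{t_0}^tE(t')\,dt',\qquad 0<t_0<t .
\]
We apply Gr\"onwall's lemma and let $t_0\to0$ to get $E(1)=0$. Since $a$ is arbitrary, $\mb h=\varphi[1]$ vanishes outside $\B$.

\emph{The interior.} Suppose that $(\lambda-\mb L)\mb h=\mb q$ is smooth in $\B$. Then $h_2=(\lambda-1-\Lambda)h_1-q_1$ and
\[
\big[\Delta-(\lambda-2-\Lambda)(\lambda-1-\Lambda)+V\big]h_1=-q_2-(\lambda-2-\Lambda)q_1 .
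\]
The principal part $(\delta_{ij}-\xi_i\xi_j)\partial_i\partial_j$ is elliptic in $\B$, so $\mb h$ is smooth there. By induction along Jordan chains, all elements of $\Uc$ are smooth in $\B$. If $\mb q=0$ and $\mb h\ne0$, then $h_1\ne0$ and the last display is Eq.~\eqref{eq:ODE}. So $\lambda$ is a resonance.
\end{proof}

\begin{lemma}\label{lem:ODE}
Every resonance with $\Re\lambda\ge0$ is real. There is no such resonance if
\begin{equation}\label{eq:crit}
Q:=(1-\rho^2)\Big(\frac{15}{4\rho^2}-V\Big)\ge-\frac94\qquad\text{on }(0,1).
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be as in Definition \ref{def:res}, and set $\kappa=\lambda+\frac32$ and $\alpha=\Re\kappa-1$. With $p=\rho^5(1-\rho^2)^{1-\kappa}$, Eq.~\eqref{eq:ODE} reads
\[
(pf')'=p\,\frac{(\lambda-1)(\lambda-2)-V}{1-\rho^2}\,f .
\]
Suppose that $f'=O((1-\rho)^\beta)$ as $\rho\to1$, for some $\beta\ge0$. Since $f(1)=0$, we get $(pf')'=O((1-\rho)^{\beta-\alpha})$. Integration gives $f'=O((1-\rho)^{\min\{\alpha,\beta+1/2\}})$. Starting from $\beta=0$, after finitely many steps we reach
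\[
f'=O\big((1-\rho)^{\Re\kappa-1}\big),\qquad f=O\big((1-\rho)^{\Re\kappa}\big).
\]

Now put $\rho=\tanh\zeta$ and $y(\zeta)=\rho^{5/2}(1-\rho^2)^{-\kappa/2}f(\rho)$. Eq.~\eqref{eq:ODE} becomes $-y''+Qy=-\kappa^2y$ on $(0,\infty)$. At infinity, $y$ and $y'$ are $O(e^{-\zeta\Re\kappa})$. At zero, $y=O(\zeta^{5/2})$ and $y'=O(\zeta^{3/2})$. We may therefore multiply by $\bar y$ and integrate by parts:
\[
\int_0^\infty\big(|y'|^2+Q|y|^2\big)\,d\zeta=-\kappa^2\int_0^\infty|y|^2\,d\zeta .
\]
Hence $\kappa^2$ is real. Since $\Re\kappa\ge\frac32$, the number $\kappa$ is real and $\kappa^2\ge\frac94$. Under \eqref{eq:crit} the same identity gives $\kappa^2<\frac94$, a contradiction.
\end{proof}

\section{Strichartz estimates for the linearised evolution}\label{sec:Str}

\begin{theorem}\label{thm:lin}
Suppose that $0$ is not a resonance of $V$. There is a bounded linear map $\mb T:\Hc^2\times L^1\Hc^2\to\Xc$, preserving real-valuedness, such that $\Phi=\mb T(\mb f,\mb F)$ satisfies
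\begin{equation}\label{eq:lin}
\Phi=\mb S_0(\mb f-\mb h)+\mb D(\mb L'\Phi+\mb F)\qquad\text{for some }\mb h\in\Uc .
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:modes} and \ref{lem:ODE}, the eigenvalues of $\mb L|_\Uc$ are positive and $\Uc\subset\Hc^2$. Together with Theorem \ref{thm:EN}, this shows that the operators
\[
\mb K(\tau)=\begin{cases}\mb S(\tau)(\mb I-\mb P),&\tau\ge0,\\ -\mb S(\tau)\mb P,&\tau<0,\end{cases}
\]
have norm $\lesssim e^{-\nu|\tau|}$ on $\Hc^{3/2}$ for some $\nu>0$. Let $M=\|\mb f\|_{\Hc^2}+\|\mb F\|_{L^1\Hc^2}$ and define
\[
\Psi=\mb S_0\mb f+\mb D\mb F,\qquad \Theta(\tau)=\int_0^\infty\mb K(\tau-\sigma)\mb L'\Psi(\sigma)\,d\sigma,\qquad \Phi=\Psi+\Theta,\qquad \mb h=-\Theta(0)\in\Uc .
\]
Lemma \ref{lem:smooth} gives $\|\mb L'\Psi\|_{L^2\Yc}\lesssim M$. By the inequalities of Young and Cauchy--Schwarz,
\[
\|\Theta\|_{L^2\Hc^{3/2}}+\|\mb h\|_{\Hc^{3/2}}\lesssim M .
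\]
Hence $\|\mb L'\Phi\|_{L^2\Yc}\lesssim M$ by Lemma \ref{lem:mult}, and $\|\mb h\|_{\Hc^2}\lesssim M$ because $\dim\Uc<\infty$.

The definition of $\mb K$ gives
\[
\Theta(\tau)=-\mb S(\tau)\mb h+\int_0^\tau\mb S(\tau-\sigma)\mb L'\Psi(\sigma)\,d\sigma .
\]
By \eqref{eq:voc} and Fubini's theorem, $\Theta=-\mb S_0\mb h+\mb D\mb L'(\Theta+\Psi)$, which is \eqref{eq:lin}. Finally, \eqref{eq:free} and Lemma \ref{lem:L2} applied to \eqref{eq:lin} yield $\Phi\in\Xc$ and $\|\Phi\|_\Xc\lesssim M$.
\end{proof}

\begin{remark}
By Sobolev embedding, $\|\Phi\|_\Xc$ controls $\phi_1$ in $L^\infty L^6$ and in $L^2L^{12}$. It thus controls all the norms $L^qL^r$ with $\frac1q+\frac6r=1$ and $2\le q\le\infty$ that are estimated in \cite{SSW}.
\end{remark}

\section{Nonlinearity control and proof of the main results}\label{sec:nonlin}

\subsection{Nonlinearity control}
We treat the two equations together. For radial $\phi$ we write $[\phi]=|\phi'|+|\phi|/\rho$.

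\begin{lemma}\label{lem:N}
For $\Phi,\Psi$ in the unit ball of $\Xc$,
\[
\|\mb N(\Phi)-\mb N(\Psi)\|_{L^1\Hc^2}\lesssim\big(\|\Phi\|_\Xc+\|\Psi\|_\Xc\big)\|\Phi-\Psi\|_\Xc .
\]
\end{lemma}

\begin{proof}
Let $\phi,\psi$ be the first components at a fixed time, and let $\eta=\theta\phi+(1-\theta)\psi$. Then
\[
N(\phi)-N(\psi)=\frac{\phi-\psi}{\rho^2}\int_0^1a_\theta\,d\theta,\qquad a_\theta=g'(w+\rho\eta)-g'(w).
\]
The functions $w$, $\rho w'$ and $\rho\eta$ are uniformly bounded, by \eqref{eq:U} and \eqref{eq:Strauss}. Therefore
\[
|a_\theta|\lesssim\rho|\eta|\le\rho^2[\eta],\qquad |a_\theta'|\lesssim\rho|\eta||w'|+|(\rho\eta)'|\lesssim\rho[\eta].
\]
It follows that $[N(\phi)-N(\psi)]\lesssim([\phi]+[\psi])[\phi-\psi]$. H\"older's inequality and \eqref{eq:Hardy} give
\[
\|N(\phi)-N(\psi)\|_{\dot H^1}\lesssim\big(\|\nabla\phi\|_{L^4}+\|\nabla\psi\|_{L^4}\big)\|\nabla(\phi-\psi)\|_{L^4},
\]
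and we integrate in $\tau$.
\end{proof}

In the next statement $\mb N$ comes from $u^*$, but the potential defining $\mb L'$ and $\Uc$ need not.

\begin{proposition}\label{prop:fix}
Let $V$ be a real smooth radial potential that satisfies \eqref{eq:V} and has no resonance at $0$. There are $\delta,C>0$ such that, whenever $\|\mb f\|_{\Hc^2}\le\delta$, there exist real $\mb h\in\Uc$ and $\Phi\in\Xc$ with
\[
\Phi=\mb S_0(\mb f-\mb h)+\mb D\big(\mb L'\Phi+\mb N(\Phi)\big),\qquad \|\Phi\|_\Xc\le C\|\mb f\|_{\Hc^2}.
\]
\end{proposition}

\begin{proof}
Let $C_0\ge1$ bound the norm of $\mb T$ and the constant in Lemma \ref{lem:N}, and set $\delta=(2C_0)^{-3}$. Since $\mb N(0)=0$, the map $\Phi\mapsto\mb T(\mb f,\mb N(\Phi))$ sends the closed ball of radius $2C_0\|\mb f\|_{\Hc^2}$ in $\Xc$ to itself, with Lipschitz constant at most $\frac12$. Its fixed point has the stated properties.
\end{proof}

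\subsection{The whole space}

\begin{proof}[Proof of Theorem \ref{thm:full} and of its analogue in Theorem \ref{thm:WM}]
Apply Proposition \ref{prop:fix} with the potential of $u^*$. Let $\mb h_1,\dots,\mb h_m$ be a real basis of $\Uc$. By Lemma \ref{lem:modes} these pairs lie in $C_c^1\times C_c$. Write $\mb h=\sum_j\mu_j\mb h_j$ and define $\varphi$ by \eqref{eq:coord}. Then $u^*+\varphi$ is a global strong solution with the required data, and the bound on $\|\Phi\|_\Xc$ is \eqref{eq:main}.
\end{proof}

\subsection{The exterior problem}

\begin{proof}[Proof of Theorem \ref{thm:ext} and of its analogue in Theorem \ref{thm:WM}]
Choose $\varepsilon\in(0,1)$ with $\varepsilon\|V\|_{L^\infty}\le1$. Let $\vartheta$ be smooth and radial, with $0\le\vartheta\le1$, $\vartheta=0$ for $\rho\le1-\varepsilon$ and $\vartheta=1$ for $\rho\ge1$. Then $(1-\rho^2)\vartheta V\le2$ on $(0,1)$, so $\vartheta V$ satisfies \eqref{eq:crit}. By Lemmas \ref{lem:modes} and \ref{lem:ODE}, this potential has no resonance at $0$ and its space $\Uc$ is trivial.

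Proposition \ref{prop:fix}, applied with $\vartheta V$, gives a function $\varphi$ with $\varphi[1]=\mb f$ that obeys \eqref{eq:main}. Since $\vartheta V=V$ for $\rho\ge1$, the function $u=u^*+\varphi$ solves the original equation in $\Omega$. The asserted bound follows by restriction.

For smoothness, let $r=|x|$. The function $y=r^{5/2}u$ is $C^1$ for $r>0$ by radial symmetry, and in $\Omega$ it solves
\[
(\partial_t^2-\partial_r^2)y=r^{-1/2}g(r^{-3/2}y)-\tfrac{15}{4}r^{-2}y
\]
with smooth data. The backward characteristic triangle of each point of $\Omega$, taken down to $t=1$, lies in $\Omega$. So d'Alembert's formula shows that $y\in C^j(\Omega)$ implies $y\in C^{j+1}(\Omega)$, and $u$ is smooth.

The difference $v$ of two smooth solutions has zero data and satisfies $|\Box v|\lesssim|v|$ on each truncated backward cone in $\Omega$. It vanishes by the local energy inequality and Gr\"onwall's lemma.
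\end{proof}

\subsection{The ground state}

\begin{proof}[Proof of Corollary \ref{cor:ground}]
Here $V=48(2+\rho^2)^{-2}\le12(1+\rho^2)^{-1}$, and on $(0,1)$
\[
\frac{15}{4\rho^2}+\frac94-\frac{12}{1+\rho^2}=\frac{3(1-\rho^2)(5-3\rho^2)}{4\rho^2(1+\rho^2)}>0 .
\]
Thus \eqref{eq:crit} holds, $0$ is not a resonance, and $m=\dim\Uc=0$. Smooth solutions are unique as above. It remains to prove smoothness for Schwartz data, including on the axis $x=0$.

\emph{A second-order bound for $N$.} Let $\phi$ be radial with $\|\phi\|_{\dot H^2}\le1$. By Taylor's formula,
\[
N(\phi)=\int_0^1(1-\theta)\,\phi^2v\,\gamma(\rho v)\,d\theta,\qquad v=U+\theta\phi,
\]
where $\gamma(y)=g''(y)/y$ is smooth. By \eqref{eq:U} and \eqref{eq:Strauss} we have $|v|+|\phi|\lesssim\min\{\rho^{-1},1+|\phi|\}$, and $\Gamma=\gamma(\rho v)$ satisfies
\[
|\Gamma|\lesssim1,\qquad|\nabla\Gamma|\lesssim\rho^{-1},\qquad|\nabla^2\Gamma|\lesssim\rho^{-2}+\rho|\nabla^2\phi|.
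\]
The product rule gives $|\nabla^2N(\phi)|\lesssim[\phi]\,|\nabla^2\phi|+(1+|\phi|)[\phi]^2$. By \eqref{eq:Hardy} for $\phi^2$ and Sobolev embedding,
\[
\|\phi\,[\phi]\|_{L^4}\lesssim\|\phi\nabla\phi\|_{L^4}\le\|\phi\|_{L^6}\|\nabla\phi\|_{L^{12}}\lesssim\|\nabla^2\phi\|_{L^4}.
\]
Consequently
\begin{equation}\label{eq:N2}
\|N(\phi)\|_{\dot H^2}\lesssim\|\nabla\phi\|_{L^4}\big(\|\nabla\phi\|_{L^4}+\|\nabla^2\phi\|_{L^4}\big).
\end{equation}

\emph{One more derivative.} Let $\varphi^{(n)}$ correspond to the iterates $\Phi^{(0)}=0$, $\Phi^{(n+1)}=\mb T(\mb f,\mb N(\Phi^{(n)}))$, and set
\[
M_n=\|\nabla^3\varphi^{(n)}\|_{L^\infty_tL^2_x}+\|\nabla^2\varphi^{(n)}\|_{L^2_tL^4_x}.
\]
Under \eqref{eq:coord},
\[
\|\nabla^2\varphi\|_{L^2_tL^4_x}=\|e^{-\tau}\nabla^2\phi_1\|_{L^2L^4},\qquad \|t^{-3}F\|_{L^1_t\dot H^2_x}=\|e^{-\tau}F\|_{L^1\dot H^2}.
\]
Apply \eqref{eq:Str} to $\nabla^2\varphi^{(n+1)}$, with $F=V\phi_1^{(n+1)}+N(\phi_1^{(n)})$. By \eqref{eq:mult} for $s=2$ and \eqref{eq:N2}, we obtain $M_{n+1}\le C_{\mb f}+C\delta M_n$, where $C$ does not depend on $\mb f$. After decreasing $\delta$, the sequence $M_n$ is bounded. Hence $u\in L^\infty_{\mathrm{loc}}H^3_{\mathrm{loc}}$.

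\emph{All derivatives.} Every derivative of $\Nc(x,u)$ grows at most polynomially in $u$, locally uniformly in $x$. Locally, the $H^3$ norm controls $u$ in every $L^p$ with $p<\infty$, $\nabla u$ in $L^6$ and $\nabla^2u$ in $L^3$. By the chain rule, $\Nc(x,u)$ is bounded, locally in time, in $W^{3,12/7}_{\mathrm{loc}}\subset H^{5/2}_{\mathrm{loc}}$. The energy estimate and finite speed of propagation give $u\in L^\infty_{\mathrm{loc}}H^{7/2}_{\mathrm{loc}}$. For $s>3$, composition with smooth functions preserves $H^s_{\mathrm{loc}}$, so the same argument improves $H^s_{\mathrm{loc}}$ to $H^{s+1}_{\mathrm{loc}}$. Thus $u$ is smooth in $x$, and by the equation also in $t$.
\end{proof}

\appendix
\section{On admissible self-similar profiles}

The behaviour of the profiles at infinity is known, see \cite{KW} and \cite[Appendix]{SSW}. We include a proof of what we need, using the substitution $s=1/\rho$ of the latter reference.

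\begin{lemma}\label{lem:profile}
For an admissible self-similar solution of either equation, $U$ and $V$ are smooth on $\R^6$ and satisfy \eqref{eq:U} and \eqref{eq:V}.
\end{lemma}

\begin{proof}
The locally Lipschitz function $U(|\xi|)$ solves
\[
\big[\Delta-(\Lambda+2)(\Lambda+1)\big]U=-\Nc(\xi,U)
\]
away from the origin, and hence weakly across it. The operator is elliptic in $\B$, so $U$ and $V=\partial_u\Nc(\xi,U)$ are smooth on $\R^6$.

For $0<s\le\frac12$ let $z(s)=w(1/s)$. Then $U=sz$, $V=s^2g'(z)$ and
\begin{equation}\label{eq:z}
(1-s^2)z''+sz'=g(z)-3z .
\end{equation}
It suffices to show that $z$, $z'$ and $z''$ are bounded.

As $s\to0$ we have $s^2|g(z)|\le o(1)|z|$. For the cubic equation this holds because $sz=U\to0$, and for wave maps because $|g(z)|\le6|z|$. In the variable $\sigma=-\log s$, the vector $Y=(z,sz')$ therefore satisfies
\[
\Big|\frac{dY}{d\sigma}-AY\Big|\le o(1)|Y|,\qquad A=\begin{pmatrix}0&-1\\0&-1\end{pmatrix}.
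\]
Since $e^{\sigma A}$ is bounded for $\sigma\ge0$, Gr\"onwall's lemma gives $|Y|\lesssim e^{\sigma/4}=s^{-1/4}$. Now \eqref{eq:z} shows that $z''=O(s^{-3/4})$, which is integrable. So $z'$ and $z$ are bounded, and by \eqref{eq:z} so is $z''$.
\end{proof}

\end{document}
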